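# Algebraicity of quaternionic L-values via elliptic modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouganis and Jin proved that special values of the standard $L$-function of a holomorphic cusp form on a quaternionic unitary group are algebraic multiples of a power of $\pi$ times the Petersson norm. We give a short proof of their full theorem, for tube and non-tube domains at once. A Gram matrix argument expresses the CM values of a Poincaré series through Taylor coefficients of elliptic modular forms. The only arithmetic theorem we quote about modular forms is the classical one-variable theorem of complex multiplication.

## 1. Introduction

Let $G$ be a quaternionic unitary group over $\mathbb Q$ with $G(\mathbb R)=SO^*(2n)$. Let $f$ be an algebraic cuspidal Hecke eigenform of weight $k$ on $G$, and let $\chi$ be a Dirichlet character. The main theorem of Bouganis and Jin [BJ] states that

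$$\frac{L(\mu,f,\chi)}{\pi^{\,n(k+\mu)-\frac32n(n-1)}\,\langle f,f\rangle}\in\overline{\mathbb Q}\qquad\text{for all integers }\mu\text{ with }2n-1<\mu\le k. \tag{1}$$

**Previous proofs.** The proof in [BJ] uses the doubling method [G1, GPR] and follows Shimura's book [S4]. Jin has since obtained two related results.

- For even $n$ (the tube case), [J1] avoids holomorphic projection by constructing differential operators in the style of Böcherer and Schmidt [BS]. It also proves Galois equivariance.
- For the single point $\mu=k$, [J2] treats more groups, totally real fields, smaller weights and ramified Euler factors.

We do not reprove these refinements. We know of no simpler proof than that of [BJ] which covers the whole of (1).

**What is new.** We give a new proof of (1) which removes most of the machinery.

| Used in [BJ] | Used here |
|---|---|
| Doubling embedding of domains, double cosets, vanishing of the lower orbits | One unfolding of a Poincaré series (§3) |
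| Maass–Shimura operators in several variables, nearly holomorphic forms, holomorphic projection via unitarizable modules | One Gram matrix (§4) |
| Quoted Fourier expansion of real-analytic Eisenstein series | The Lipschitz formula and a character sum (§5) |
| Rational structures and CM values of modular forms in several variables | CM values in one variable |
| Harris's rational splitting into cusp forms and Eisenstein series [Ha] | Not needed |

No result of [BJ], [J1] or [J2] is used. We also do not need the level to be prime to $2\zeta$, which the integral representation in [BJ] assumes.

**Credit for ideas.** The elliptic modular forms below are restrictions to modular curves of a holomorphic Eisenstein series on the doubled group. The proof therefore descends from the doubling method, although it needs no theory of that group. Testing arithmeticity on embedded modular curves is Garrett's idea [G2]. Sections of small support at bad primes, and the local Siegel series, are familiar from Shimura's work [S2]. Section 3 adapts standard arguments of Godement, Garrett and Shimura. The matrix $S_g$ in §4 is the Potapov–Ginzburg transform of $g$, and the generating function used there is MacMahon's.

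## 2. Statement and classical tools

### 2.1 The group

Let $B$ be a definite quaternion algebra over $\mathbb Q$, and let $\zeta\in B$ satisfy $\zeta^2=\alpha\in\mathbb Q_{<0}$. Let $n\ge2$ and $A=M_n(B)$. Write $*$ for the conjugate transpose, and $\det$, $\operatorname{tr}$ for the reduced norm and trace. The reduced norm is positive on $A^\times$. For any choice of signs put

$$T=\operatorname{diag}(\pm\zeta,\dots,\pm\zeta),\qquad G=\{g:\ g^*Tg=T,\ \det g=1\}.$$

Thus $T^*=-T$ and $T^2=\alpha$. Put $\tau_0=i\sqrt{|\alpha|}$.

Embed $B$ in the Hamilton quaternions $\mathbb C+\mathbb C\mathbf j$, with algebraic coordinates and with $\zeta=\tau_0$. Conjugation by a diagonal matrix with entries $1$ or $\mathbf j$ turns $T$ into $\tau_01_n$. Then apply $a+b\mathbf j\mapsto\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}$. In this way

$$A\subset M_{2n}(\overline{\mathbb Q}),\qquad T=\tau_0\operatorname{diag}(1_n,-1_n),$$

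and $*$, $\det$, $\operatorname{tr}$ take their usual meanings for complex matrices.

The group $G(\mathbb R)$ acts transitively on

$$\mathfrak B=\{z\in M_n(\mathbb C):z^\top=-z,\ z^*z<1\}$$

by $gz=(az+b)(cz+d)^{-1}$, where $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Put $j(g,z)=\det(cz+d)$ and $j(g)=j(g,0)=\det d$. If $z=g0$, then $\det(1-z^*z)=|j(g)|^{-2}$.

### 2.2 Forms and L-functions

Let $N$ be a positive integer divisible by every prime at which $B$ ramifies. In particular $N>1$. Fix a maximal order $\mathcal O$ of $A$. For $p\nmid N$ identify $A_p=M_{2n}(\mathbb Q_p)$ and $\mathcal O_p=M_{2n}(\mathbb Z_p)$.

Then $a^*=E_p^{-1}a^\top E_p$ for an alternating matrix $E_p$, and $G(\mathbb Q_p)$ is the special orthogonal group of the symmetric matrix $E_pT$. For almost all $p$ we may take $E_p\in GL_{2n}(\mathbb Z_p)$.

Let $K=\prod K_p$ be a compact open subgroup of $G(\mathbb A_f)$ with $K_p=G(\mathbb Q_p)\cap\mathcal O_p$ for $p\nmid N$. Put

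$$X=\{x\in G(\mathbb A_f):x_p=1\text{ for all }p\mid N\}.$$

Normalize Haar measure so that $K$ and the stabilizer of $0$ have volume $1$, and $\mathfrak B$ carries the measure $\det(1-z^*z)^{1-n}dz$. Here $dz$ is Lebesgue measure in the entries above the diagonal.

A *form* of weight $k$ and level $K$ is a function $h$ on $G(\mathbb Q)\backslash G(\mathbb A)/K$ such that, for each $g_f$, the quantity $j(g_\infty)^kh(g_fg_\infty)$ is a holomorphic function $h(g_f,z)$ of $z=g_\infty0$. The Petersson product is $\langle h,h'\rangle=\int_{G(\mathbb Q)\backslash G(\mathbb A)}h\overline{h'}$. For $\xi\in X$, the Hecke operator $[\xi]$ is

$$([\xi]h)(g)=\int_{K\xi K}h(gy^{-1})\,dy.$$

It is a finite sum of right translations by elements of $X$, and its adjoint is $[\xi^{-1}]$.

For $R\in M_{2n}(\mathbb Q_p)$, let $\ell_p(R)$ be the largest $p$-adic absolute value of a minor of $R$, including the empty minor $1$. This is the product of the denominators of the elementary divisors of $R$. For $g\in G(\mathbb A_f)$ put $\ell(g)=\prod_{p\nmid N}\ell_p(g_p)$. This function is bi-invariant under $K$, and $\ell(g^{-1})=\ell(g)$ because $\det g=1$.

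Let $\chi$ be a Dirichlet character modulo $N$. For an eigenform $f$ with $[\xi]f=\lambda(\xi)f$, put

$$\mathcal D(s,f,\chi)=\sum_{\xi\in K\backslash KX/K}\lambda(\xi)\chi(\ell(\xi))\ell(\xi)^{-s},\qquad \Lambda(s,\chi)=\prod_{i=0}^{n-1}L_N(2s-2i,\chi^2),$$

where $L_N$ omits the Euler factors at primes dividing $N$. The standard $L$-function is $L(s,f,\chi)=\Lambda(s,\chi)\mathcal D(s,f,\chi)$.

Finally put $\Omega=\eta(\tau_0)^2$, where $\eta$ is Dedekind's function. This is a positive real number.

**Theorem 1.** *Let $k\ge\mu\ge2n$ be integers. Let $f\ne0$ be a cuspidal Hecke eigenform of weight $k$ and level $K$ such that*

$$f(x)\in\Omega^{nk}\,\overline{\mathbb Q}\quad\text{for all }x\in X. \tag{2}$$

*Then (1) holds for every Dirichlet character $\chi$ modulo $N$.*

### 2.3 Theorem 1 contains the theorem of Bouganis and Jin

This is a comparison of definitions.

*Group.* The form in [BJ] is equivalent over $B$ to $T=\operatorname{diag}(\zeta1_{m+r},-\zeta1_m)$. The domain $\mathfrak B$ is their bounded model, on which they define the measure and algebraicity. Their other models differ from it by matrices with algebraic entries. Replacing $T$ by $-T$ reverses the complex structure, so both conventions are covered. Their $K_1(\mathfrak n)$ is one of our groups $K$, since they too assume that $B$ splits outside the level. The two Petersson products agree up to a factor $1$ or $2$ coming from the centre.

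*L-function.* In [BJ, §3.2] the $L$-function is defined by the same Dirichlet series. There $\ell(\xi)$ is written as $\det r$ for a representative $\xi=\operatorname{diag}((r^*)^{-1},1,r)$ with $r$ integral, which agrees with our $\ell$. The definition by minors needs no assumption that $G$ splits at $p$.

*Algebraicity.* In [BJ, §5], a form is algebraic if its classical components have values in $\det\mathfrak p(w)^k\,\overline{\mathbb Q}$ at CM points $w$, where $\mathfrak p(w)$ is Shimura's period matrix. The definition allows any dense set of CM points, and we take the orbit $G(\mathbb Q)\cdot0$.

These points are attached to the diagonal algebra $\mathbb K^n$, where $\mathbb K=\mathbb Q(\zeta)$, and to its conjugates. The period matrix is defined using an auxiliary imaginary quadratic field $\mathbb K'$. On each of the $n$ factors $\mathbb K\mathbb K'$, the CM type consists of the two extensions of an embedding $\sigma$ of $\mathbb K$. So $\det\mathfrak p(w)$ is a product of $n$ period symbols $p_{\mathbb K\mathbb K'}(\tilde\sigma,\operatorname{Inf}\sigma)$, with $\tilde\sigma$ extending $\sigma$.

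Up to $\overline{\mathbb Q}^\times$, each symbol equals $p_{\mathbb K}(\sigma,\sigma)$, by the inflation–restriction relation [S3, §32]. This is $\pi^{-1}$ times a period of an elliptic curve over $\overline{\mathbb Q}$ with CM by $\mathbb K$, so it lies in $\Omega\,\overline{\mathbb Q}^\times$. Hence $\det\mathfrak p(w)\in\Omega^n\overline{\mathbb Q}^\times$. Each value $f(x)$ has the form $j(\gamma)^{-k}f_i(\gamma0)$, with $f_i$ a classical component and $\gamma\in G(\mathbb Q)$. Since $j(\gamma)$ is algebraic, every algebraic form satisfies (2).

### 2.4 Classical tools

The proof quotes the following four facts.

**(F1) General theory** [BoJ, PR]. The quotient $G(\mathbb Q)\backslash G(\mathbb A)$ has finite volume. Cusp forms are bounded. The bounded forms of weight $k$ and level $K$ form a finite-dimensional space $\mathcal M$. By weak approximation, $G(\mathbb Q)X$ is dense in $G(\mathbb A)$. Consequently, a form which vanishes on $X$ is zero.

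**(F2) Cartan decomposition** [Ma, Ca]. Let $p\nmid N$, and let $r\le n$ be the Witt index of $E_pT$. For $\nu\in\mathbb Z^r$, let $a_\nu$ act by $p^{\pm\nu_i}$ on a fixed hyperbolic basis and trivially on its orthogonal complement. Put $|\nu|=\sum|\nu_i|$. There are a compact set $\mathcal C$ and a constant $\kappa_p$ such that

$$G(\mathbb Q_p)=\bigcup_\nu\mathcal Ca_\nu\mathcal C,\qquad \operatorname{vol}(\mathcal Ca_\nu\mathcal C)\le\kappa_p\,p^{(2n-2)|\nu|}.$$

For almost all $p$ one can take $\mathcal C=K_p$ and $\kappa_p=2^nn!$, with the hyperbolic basis spanning an orthogonal summand of $\mathbb Z_p^{2n}$.

**(F3) Two integrals.** Hua's volume formula [Hu, §2.4] gives, for integers $k\ge n-1$,

$$c_k:=\int_{\mathfrak B}\det(1-z^*z)^{k-n+1}dz\ \in\ \pi^{n(n-1)/2}\,\mathbb Q^\times. \tag{3}$$

Let $J=\{R\in A:R^*=R\}$, with inner product $(H,R)=\frac12\operatorname{tr}(HR)$. The gamma integral of the positive cone in $J_{\mathbb R}$ [FK, §VII.1] is

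$$\int_{H>0}e^{-(H,Y)}\det(H)^{\mu-n+\frac12}\,dH=(2\pi)^{n(n-1)}\prod_{i=0}^{n-1}\Gamma(2\mu-2i)\cdot\det(Y)^{-\mu}.$$

Poisson summation turns this into the Lipschitz formula. Write $\mathbf e(x)=e^{2\pi ix}$. For an integer $\mu\ge2n$, a lattice $\mathfrak L\subset J$ with dual $\mathfrak L^\vee$, and $Z\in J_{\mathbb C}$ with positive definite imaginary part,

$$\sum_{R\in\mathfrak L}\det(Z+R)^{-\mu}=a\,\pi^{2n\mu-n(n-1)}\sum_{0<H\in\mathfrak L^\vee}\det(H)^{\mu-n+\frac12}\,\mathbf e((H,Z)). \tag{4}$$

Here $a\in\overline{\mathbb Q}^\times$ does not depend on $Z$.

**(F4) Complex multiplication in one variable** ([S1]; see also [Z, Propositions 17 and 27]). Let $F$ be a holomorphic elliptic modular form of weight $\kappa$ on a congruence subgroup, with algebraic Fourier coefficients. Put $u=(\tau_0-\tau)/(\tau_0+\tau)$. Then the coefficient of $u^t$ in $(\tau+\tau_0)^\kappa F(\tau)$ lies in $\pi^t\Omega^{\kappa+2t}\,\overline{\mathbb Q}$.

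## 3. Reduction to the values of a Poincaré series

Shrinking $K_p$ for $p\mid N$ leaves the $L$-function unchanged and multiplies $\langle f,f\rangle$ by a positive integer. After replacing $N$ by a high power of itself, we may therefore assume that for each $p\mid N$,

$$K_p=G(\mathbb Q_p)\cap(1+N\mathcal O_p),\qquad 1+\delta^*\gamma\text{ is invertible for all }\gamma,\delta\in K_p. \tag{5}$$

The second condition holds by continuity, since $1+\delta^*\gamma=2$ when $\gamma=\delta=1$.

Put $\Delta=\{\gamma\in G(\mathbb Q):\gamma\in K_p\text{ for all }p\mid N\}$. Define a function on $G(\mathbb A_f)$ by

$$\varphi(g)=\chi(\ell(g))\,\ell(g)^{-\mu}\quad\text{if }g\in KX,\qquad \varphi(g)=0\quad\text{otherwise}.$$

**Lemma 2.** *The function $\varphi$ is integrable. For each $x\in X$, the sum*

$$\sum_{\gamma\in G(\mathbb Q)}|\varphi(x^{-1}\gamma g_f)|\,|j(\gamma g_\infty)|^{-\mu}$$

*is a bounded function of $g\in G(\mathbb A)$.*

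*Proof.* On $\mathcal Ca_\nu\mathcal C$, the function $\ell_p$ is at least a positive constant times $p^{|\nu|}$, and for almost all $p$ it equals $p^{|\nu|}$. Since $\mu\ge2n$, (F2) bounds $\int_{G(\mathbb Q_p)}\ell_p^{-\mu}$ by a multiple of $\sum_\nu p^{-2|\nu|}$. For almost all $p$ it gives the bound

$$1+2^nn!\sum_{\nu\ne0}p^{-2|\nu|}=1+O(p^{-2}).$$

So $\varphi$ is integrable. Since $\mu/2\ge n-1$, the function $\psi(g)=|\varphi(g_f)||j(g_\infty)|^{-\mu}$ is integrable on $G(\mathbb A)$.

Let $\mathcal U=K\times\mathcal U_\infty$, where $\mathcal U_\infty$ is a compact neighbourhood of $1$ in $G(\mathbb R)$. On $G(\mathbb R)$ we have $j(vg)=j(v,g0)j(g)$, and $j(v,z)$ is bounded on $\mathcal U_\infty\times\mathfrak B$. Hence $\psi(g)\le C\int_{\mathcal Ug}\psi$ for a constant $C$.

The sets $\mathcal Ux^{-1}\gamma g$ overlap with multiplicity at most $m=\#(G(\mathbb Q)\cap x\,\mathcal U^{-1}\mathcal Ux^{-1})$, which is finite. The sum is therefore at most $Cm\|\psi\|_1$. ∎

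Since $|\lambda(\xi)|\le\operatorname{vol}(K\xi K)$, it follows that $\mathcal D(\mu,f,\chi)$ converges absolutely. For $x\in X$ define the Poincaré series

$$P_x(g)=\sum_{\gamma\in G(\mathbb Q)}\overline{\varphi(x^{-1}\gamma g_f)}\;j(\gamma g_\infty)^{-k}.$$

It is bounded by Lemma 2, because $|j|\ge1$ and $k\ge\mu$. The blocks of $\gamma$ satisfy $\|d^{-1}c\|<1$, so $|j(\gamma,z)|\ge(1-\|z\|)^n|j(\gamma)|$. The series $P_x(g_f,z)$ thus converges locally uniformly in $z$. Hence $P_x\in\mathcal M$.

**Lemma 3.** *If $h\in\mathcal M$ has the same Hecke eigenvalues as $f$, then*

$$\langle h,P_x\rangle=c_k\,\mathcal D(\mu,f,\chi)\,h(x).$$

*Proof.* Unfolding is justified by Lemma 2. It gives

$$\langle h,P_x\rangle=\int_{G(\mathbb A_f)}\varphi(g)\int_{\mathfrak B}h(xg,z)\det(1-z^*z)^{k-n+1}\,dz\,dg.$$

Average over the rotations $z\mapsto e^{i\theta}z$. By the mean value property, the inner integral is $c_kh(xg)$. Finally $\varphi(g)=\varphi(g^{-1})$, so $\int\varphi(g)h(xg)\,dg=\mathcal D(\mu,f,\chi)h(x)$. ∎

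The heart of the proof is the following statement, which is proved in §§4–5.

**Proposition 4.** *Put $\beta=n(k+\mu)-n(n-1)$. For every $\chi$ modulo $N$ and all $x,y\in X$,*

$$\Lambda(\mu,\chi)\sum_{\gamma\in\Delta}\varphi(x^{-1}\gamma y)\,j(\gamma)^{-k}\ \in\ \pi^\beta\,\Omega^{2nk}\,\overline{\mathbb Q}.$$

*Proof of Theorem 1, given Proposition 4.* Let $\mathcal M_0$ be the $\overline{\mathbb Q}$-space of forms in $\mathcal M$ which satisfy (2). Forms are determined by their values on $X$, so the complex span $\mathcal M'$ of $\mathcal M_0$ is $\mathcal M_0\otimes_{\overline{\mathbb Q}}\mathbb C$. The Hecke operators preserve $\mathcal M_0$. Since $0\ne f\in\mathcal M_0$, the eigenvalues $\lambda(\xi)$ are algebraic.

Inside $\mathcal M'$, the eigenspace of $f$ and its orthogonal complement are

$$\mathcal E=\bigcap_\xi\ker\big([\xi]-\lambda(\xi)\big),\qquad \mathcal E^\perp=\sum_\xi\operatorname{im}\big([\xi^{-1}]-\overline{\lambda(\xi)}\big).$$

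Both are defined over $\overline{\mathbb Q}$. So orthogonal projection onto $\mathcal E$ preserves $\mathcal M_0$.

Proposition 4, applied to $\bar\chi$, says that $\Lambda(\mu,\bar\chi)\pi^{-\beta}\Omega^{-nk}P_x$ lies in $\mathcal M_0$. Let $q_x\in\mathcal E\cap\mathcal M_0$ be its projection. Since $\Omega$ is real, Lemma 3 gives

$$\langle h,q_x\rangle=c_k\pi^{-\beta}L(\mu,f,\chi)\cdot\Omega^{-nk}h(x)\qquad(h\in\mathcal E). \tag{6}$$

If $L(\mu,f,\chi)=0$, there is nothing to prove. Otherwise, (6) shows that an $h\in\mathcal E$ orthogonal to every $q_x$ vanishes on $X$, and so is zero. Thus the $q_x$ span $\mathcal E$.

Since $f$ and the $q_x$ all lie in $\mathcal M_0$, the form $f$ is a $\overline{\mathbb Q}$-linear combination of the $q_x$. Taking $h=f$ in (6) and using (2), we get

$$0\ne\langle f,f\rangle\in c_k\pi^{-\beta}L(\mu,f,\chi)\,\overline{\mathbb Q}.$$

By (3), this is (1). ∎

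## 4. Passing from weight μ to weight k with a Gram matrix

Fix $x,y\in X$ and write $\varphi_\gamma=\varphi(x^{-1}\gamma y)$. For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G(\mathbb Q)$ put

$$U_g=\begin{pmatrix}a&b\\0&1\end{pmatrix},\qquad V_g=\begin{pmatrix}1&0\\c&d\end{pmatrix},\qquad S_g=U_gV_g^{-1}=\begin{pmatrix}*&*\\ *&d^{-1}\end{pmatrix}.$$

These matrices have algebraic entries, and $\det V_g=j(g)$. Block multiplication gives

$$V_\delta^*V_\gamma+U_\delta^*U_\gamma=1+\delta^*\gamma,\qquad \tau_0\,(V_\delta^*V_\gamma-U_\delta^*U_\gamma)=T-\delta^*T\gamma.$$

The second identity with $\delta=\gamma$ shows that $S_\gamma$ is unitary. With $u=(\tau_0-\tau)/(\tau_0+\tau)$, the two identities together give

$$\det\big(\tau(1+\delta^*\gamma)+T-\delta^*T\gamma\big)=(\tau+\tau_0)^{2n}\,\overline{j(\delta)}\,j(\gamma)\,\det(1-uS_\delta^*S_\gamma). \tag{7}$$

For $\delta\in\Delta$ and $\tau$ in the upper half-plane, define

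$$F_\delta(\tau)=\sum_{\gamma\in\Delta}\varphi_\gamma\,\det\big(\tau(1+\delta^*\gamma)+T-\delta^*T\gamma\big)^{-\mu}.$$

**Proposition 5.** *This series converges absolutely and locally uniformly to an elliptic modular form of weight $2n\mu$ on a congruence subgroup. The Fourier coefficients of $\Lambda(\mu,\chi)F_\delta$ lie in $\pi^{2n\mu-n(n-1)}\,\overline{\mathbb Q}$.*

We prove this in §5.

*Proof of Proposition 4, given Proposition 5.* Put $t=n(k-\mu)$ and $\Pi=\pi^\beta\Omega^{2nk}/\Lambda(\mu,\chi)$. The denominator is an absolutely convergent Euler product, so it is nonzero. We have

$$2n\mu-n(n-1)+t=\beta,\qquad 2n\mu+2t=2nk.$$

By Proposition 5 and (F4), the coefficient of $u^t$ in $(\tau+\tau_0)^{2n\mu}F_\delta(\tau)$ lies in $\Pi\,\overline{\mathbb Q}$. By (7), the same is true of the coefficient of $u^t$ in

$$\sum_{\gamma\in\Delta}\varphi_\gamma\,j(\gamma)^{-\mu}\det(1-uS_\delta^*S_\gamma)^{-\mu}. \tag{8}$$

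For $S\in M_{2n}(\mathbb C)$, let $\rho(S)$ be the matrix of $\operatorname{Sym}^t(S\otimes1_\mu)$ on $\operatorname{Sym}^t(\mathbb C^{2n}\otimes\mathbb C^\mu)$, in an orthonormal basis with algebraic coordinates. Then $\rho$ is multiplicative and $\rho(S^*)=\rho(S)^*$. Comparing eigenvalues shows that $\operatorname{tr}\rho(S)$ is the coefficient of $u^t$ in $\det(1-uS)^{-\mu}$.

Consider the matrix

$$\Sigma=\sum_{\gamma\in\Delta}\varphi_\gamma\,j(\gamma)^{-\mu}\rho(S_\gamma).$$

The series converges by Lemma 2, since each $\rho(S_\gamma)$ is unitary. Our statement about (8) now reads

$$\operatorname{tr}\big(\rho(S_\delta)^*\,\Sigma\big)\in\Pi\,\overline{\mathbb Q}\qquad\text{for every }\delta\in\Delta. \tag{9}$$

Choose $\delta_1,\dots,\delta_r\in\Delta$ such that the $\rho(S_{\delta_i})$ form a basis of the complex span of $\{\rho(S_\gamma):\gamma\in\Delta\}$. This span contains $\Sigma$, so $\Sigma=\sum a_i\rho(S_{\delta_i})$. The Gram matrix $\big(\operatorname{tr}(\rho(S_{\delta_i})^*\rho(S_{\delta_j}))\big)$ is invertible and has algebraic entries. Hence (9) gives $a_i\in\Pi\,\overline{\mathbb Q}$. Therefore *every entry of $\Sigma$ lies in $\Pi\,\overline{\mathbb Q}$.*

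For rational $2n\times\mu$ matrices $v,v'$, regarded as vectors in $\mathbb C^{2n}\otimes\mathbb C^\mu$,

$$\langle\rho(S)v^{\otimes t},v'^{\otimes t}\rangle=\big(\operatorname{tr}(Svv'^\top)\big)^t.$$

Since $\mu\ge2n$, the product $vv'^\top$ can be any rational $2n\times2n$ matrix. Moreover, the $t$-th powers of linear forms span the homogeneous polynomials of degree $t$. So every homogeneous polynomial $Q(S)$ of degree $t$ with rational coefficients is a $\overline{\mathbb Q}$-linear combination of entries of $\rho(S)$. It follows that

$$\sum_{\gamma\in\Delta}\varphi_\gamma\,j(\gamma)^{-\mu}Q(S_\gamma)\in\Pi\,\overline{\mathbb Q}.$$

Take $Q(S)$ to be the $(k-\mu)$-th power of the determinant of the lower right $n\times n$ block of $S$. It has degree $t$, and $Q(S_\gamma)=j(\gamma)^{\mu-k}$. This proves Proposition 4. ∎

## 5. The elliptic modular forms

It remains to prove Proposition 5. Fix $\delta\in\Delta$ and write $F=F_\delta$.

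### Step 1. Convergence and boundedness at the cusps

Since $S_\delta^*S_\gamma$ is unitary, the polynomial (7) is a nonzero constant times a product of $2n$ factors $(\tau+\tau_0)+\varepsilon(\tau-\tau_0)$ with $|\varepsilon|=1$. It therefore has only real roots.

Any polynomial $q$ of degree at most $2n$ with only real roots satisfies $|q(\tau)|\ge C|q(\tau_0)|$ on the region $|\operatorname{Re}\tau|\le r$, $\operatorname{Im}\tau\ge1/r$. Here $C>0$ depends only on $r$ and $n$. At $\tau=\tau_0$, the series $F$ converges absolutely by (7) and Lemma 2. So it converges absolutely and uniformly, and is bounded, on each such region.

The same argument applies to $F|_{2n\mu}\sigma$ for every $\sigma\in SL_2(\mathbb Z)$, because its terms have the same shape. Thus $F$ is holomorphic and bounded at every cusp.

### Step 2. Homogeneous coordinates

We extend $\gamma\mapsto\varphi_\gamma$ to a homogeneous function of columns $w=\binom{w_1}{w_2}\in A^2$.

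Let $\omega=\prod\omega_p$ be the character of $\mathbb A_f^\times=\mathbb Q_{>0}\times\widehat{\mathbb Z}^\times$ given by $\omega(re)=r^\mu\chi(e\bmod N)$. Its values are algebraic. For $p\mid N$, the character $\omega_p$ is trivial on $1+N\mathbb Z_p$. For $p\nmid N$, it is unramified and $\omega_p(p^{-1})=\chi(p)p^{-\mu}$. Define $\Phi_p$ on $A_p^2$ as follows.

- If $p\mid N$, put $\Phi_p(w)=\omega_p(\det w_2)$ when $w_2$ is invertible and $w_1w_2^{-1}\in1+N\mathcal O_p$. Otherwise put $\Phi_p(w)=0$.
- If $p\nmid N$, let $m$ be a $2n\times2n$ minor of largest absolute value of the $4n\times2n$ matrix $\binom{x_p^{-1}w_1}{y_p^{-1}w_2}$. Put $\Phi_p(w)=\omega_p(m)$, with the convention $\omega_p(0)=0$.

These functions have two properties.

**(a)** We have $\Phi_p(wa)=\omega_p(\det a)\Phi_p(w)$ for $a\in A_p^\times$.

**(b)** Each $\Phi_p$ is left invariant under an open subgroup of $GL_2(A_p)$, which is $GL_2(\mathcal O_p)$ for almost all $p$.

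For (b), take $1+NM_2(\mathcal O_p)$ if $p\mid N$. Otherwise take the conjugate of $GL_{4n}(\mathbb Z_p)$ by $\operatorname{diag}(x_p,y_p)$.

On $A^2$ put $\Phi=\prod_p\Phi_p$. Since $\det$ is positive on $A^\times$, property (a) gives $\Phi(wa)=\det(a)^\mu\Phi(w)$ for $a\in A^\times$. Up to sign, the maximal minors of $\binom g1$ are the minors of $g$. As $\det y_p=1$, it follows that

$$\Phi\binom\gamma1=\varphi_\gamma\qquad(\gamma\in\Delta).$$

Put $\mathbf T=\operatorname{diag}(T,-T)$ and

$$W=\{w\in A^2:\ w^*\mathbf Tw=0,\ \Phi(w)\ne0\}.$$

If $w\in W$, then $w_2$ is invertible because $N>1$. The element $\gamma=w_1w_2^{-1}$ satisfies $\gamma^*T\gamma=T$, and $\det\gamma=1$ by positivity. So $\gamma\mapsto\binom\gamma1$ is a bijection from $\Delta$ onto $W/A^\times$.

Define a matrix $\Theta\in M_2(A)$ by

$$\Theta w=\binom{C_w}{D_w},\qquad C_w=w_2+\delta^*w_1,\qquad D_w=Tw_2-\delta^*Tw_1.$$

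Then

$$F(\tau)=\sum_{w\in W/A^\times}\Phi(w)\det(\tau C_w+D_w)^{-\mu}. \tag{10}$$

Let $M=1+\delta^*\delta$, a positive definite element of $J$. From $\delta^*T\delta=T$ and $T^*=-T$ we get

$$\Theta\,\mathbf T^{-1}\Theta^*=\begin{pmatrix}0&M\\-M&0\end{pmatrix}.$$

Hence $\Theta$ is invertible. Inverting this identity gives

$$w^*\mathbf Tw=D_w^*M^{-1}C_w-C_w^*M^{-1}D_w. \tag{11}$$

### Step 3. Modularity

Let $\sigma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$. Applying $|_{2n\mu}\sigma$ to (10) replaces $(C_w,D_w)$ by $(aC_w+cD_w,\ bC_w+dD_w)$. These are the coordinates of $\Theta^{-1}\sigma^\top\Theta w$.

This substitution commutes with the right action of $A^\times$. It preserves (11), because $ad-bc=1$. By (b), it also preserves $\Phi$ when $\sigma$ lies in a sufficiently deep principal congruence subgroup. For such $\sigma$ it permutes $W/A^\times$, so $F|_{2n\mu}\sigma=F$. Together with Step 1, this shows that $F$ is a modular form.

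### Step 4. The Fourier expansion

By (5), $C_w$ is invertible for every $w\in W$. So each class in $W/A^\times$ has a unique representative of the form $w(R)=\Theta^{-1}\binom1{MR}$. By (11), the condition $w(R)^*\mathbf Tw(R)=0$ means that $R\in J$. Put $c_p(R)=\Phi_p(w(R))$ and $c=\prod_pc_p$. Then

$$F(\tau)=\det(M)^{-\mu}\sum_{R\in J}c(R)\det(\tau M^{-1}+R)^{-\mu}. \tag{12}$$

We have the identities

$$\binom1{R+R'}=\begin{pmatrix}1&0\\R'&1\end{pmatrix}\binom1R,\qquad \binom1{a^*Ra}=\begin{pmatrix}a^{-1}&0\\0&a^*\end{pmatrix}\binom1R\,a.$$

Combined with (a), (b) and the definition of $\Phi_p$, they give the following.

1. There is a lattice $\mathfrak L\subset J$ such that every $c_p$ is periodic under $\mathfrak L_p$.
2. We have $c_p(a^*Ra)=c_p(R)$ for all $a$ in an open subgroup $\mathcal V_p\subset A_p^\times$ which preserves $\mathfrak L_p$.
3. For almost all $p$ we have $\mathfrak L_p=J_p\cap\mathcal O_p$ and $c_p(R)=\chi(\ell_p(R))\ell_p(R)^{-\mu}$, and we may take $\mathcal V_p=GL_{2n}(\mathbb Z_p)$.

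The sum $\sum_{R\in J/\mathfrak L}|c(R)|$ is finite. Indeed, (12) converges absolutely, and representatives of $J/\mathfrak L$ can be chosen in a bounded subset of $J_{\mathbb R}$. Apply the Lipschitz formula (4) to each coset of $\mathfrak L$. For some $a'\in\overline{\mathbb Q}^\times$ we obtain

$$F(\tau)=a'\,\pi^{2n\mu-n(n-1)}\sum_{0<H\in\mathfrak L^\vee}\det(H)^{\mu-n+\frac12}\,b(H)\,\mathbf e\big((H,M^{-1})\tau\big),$$

where $b(H)=\sum_{R\in J/\mathfrak L}c(R)\,\mathbf e((H,R))$.

Only finitely many $H$ in this sum have a given value of $(H,M^{-1})$. It therefore suffices to prove that

$$\Lambda(\mu,\chi)\,b(H)\in\overline{\mathbb Q}\qquad\text{for all }0<H\in\mathfrak L^\vee. \tag{13}$$

### Step 5. The local sums

Fix such an $H$. We have $J/\mathfrak L=\bigoplus_pJ_p/\mathfrak L_p$, and $c(0)\neq0$ because $w(0)=\binom\delta1M^{-1}$. Absolute convergence therefore gives an Euler product

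$$b(H)=\prod_pb_p(H),\qquad b_p(H)=\sum_{R\in J_p/\mathfrak L_p}c_p(R)\,\mathbf e((H,R)).$$

Here $\mathbb Q_p/\mathbb Z_p$ is viewed inside $\mathbb Q/\mathbb Z$. The same formula defines $b_p$ on all of $\mathfrak L_p^\vee$.

*Each $b_p(H)$ is algebraic.* By property 2, $b_p(aHa^*)=b_p(H)$ for $a\in\mathcal V_p$. The map $a\mapsto aHa^*$ has derivative $e\mapsto eH+He^*$ at $a=1$. This derivative maps onto $J_p$, since it sends $\frac12H'H^{-1}$ to $H'$. So $b_p$ is constant on $H+p^r\mathfrak L_p^\vee$ for some $r\ge0$. Averaging over this set kills every term with $R\notin p^{-r}\mathfrak L_p$. Thus

$$b_p(H)=\sum_{R\in p^{-r}\mathfrak L_p/\mathfrak L_p}c_p(R)\,\mathbf e((H,R)), \tag{14}$$

which is a finite sum of algebraic numbers.

*The value for almost all $p$.* Suppose that $p\nmid 2N$, that property 3 holds at $p$, and that $E_p,H\in GL_{2n}(\mathbb Z_p)$. The map $R\mapsto E_pR$ identifies $\mathfrak L_p=\mathfrak L_p^\vee$ with the alternating matrices over $\mathbb Z_p$. The matrix $HE_p^{-1}$ is alternating and unimodular, and $aHa^*E_p^{-1}=a(HE_p^{-1})a^\top$.

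All unimodular alternating matrices are equivalent under $GL_{2n}(\mathbb Z_p)$. So we may take $r=1$ in (14). If $R$ is integral, then $\ell_p(R/p)=p^{\operatorname{rank}(R\bmod p)}$. Hence $b_p(H)=\mathcal P(\chi(p)^2p^{-2\mu})$, where

$$\mathcal P(Y)=\sum_{R\in\operatorname{Alt}_{2n}(\mathbb F_p)}Y^{\operatorname{rank}(R)/2}\,\mathbf e\big(\operatorname{tr}(H_0R)/p\big),\qquad H_0=\tfrac12HE_p^{-1}\bmod p.$$

The polynomial $\mathcal P$ has constant term $1$ and degree at most $n$. We claim that $\mathcal P(p^{-2i})=0$ for $0\le i<n$.

Let $v,v'$ range over the $2n\times i$ matrices over $\mathbb F_p$. Then

$$p^{-i\operatorname{rank}R}=\operatorname*{mean}_{v,v'}\ \mathbf e\Big(\operatorname{tr}\big((vv'^\top-v'v^\top)R\big)/p\Big).$$

Indeed, the trace equals $2\operatorname{tr}(v'^\top Rv)$, so the mean over $v'$ is the indicator of the condition $Rv=0$.

Substitute this into $\mathcal P(p^{-2i})$ and sum over $R$ first. The alternating matrix $H_0+vv'^\top-v'v^\top$ is nonzero, because $H_0$ has rank $2n>2i$. So each sum over $R$ is the sum of a nontrivial additive character, and it vanishes. This proves the claim.

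Consequently $\mathcal P(Y)=\prod_{i=0}^{n-1}(1-p^{2i}Y)$, and

$$b_p(H)=\prod_{i=0}^{n-1}\big(1-\chi(p)^2p^{2i-2\mu}\big).$$

This is the inverse of the Euler factor of $\Lambda(\mu,\chi)$ at $p$. So $\Lambda(\mu,\chi)b(H)$ is a finite product of algebraic numbers, which is (13). This completes the proof of Proposition 5, and with it the proofs of Proposition 4 and Theorem 1. ∎
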